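\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[left=2.0cm,right=2.0cm,top=2.0cm,bottom=2.0cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\les}{\lesssim}
\newcommand{\So}{\mathbf{S}}
\newcommand{\Po}{\mathbf{P}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of non-uniform dependence for the Camassa--Holm equation in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent\hrulefill

{\bf Abstract:} Li, Yu and Zhu proved that the data-to-solution map of the Camassa--Holm equation on the line is not uniformly continuous on balls of $B^s_{p,r}$ when $s>\max\{1+\frac1p,\frac32\}$ and $r<\infty$. We give an elementary proof, in which one solution is compared with a slowed-down copy of itself. Besides local well-posedness and scaling, it uses only one ordinary differential equation, satisfied by $u-u_x$ along characteristics. The resulting lower bound is independent of $t\in(0,T]$.

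\noindent\hrulefill

\section{Introduction}

This note deals with the Camassa--Holm (CH) equation on the line,
\begin{equation}\label{0}
\begin{cases}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}, &(t,x)\in\R^+\times\R,\\
u(0,x)=u_0(x), &x\in\R.
\end{cases}
\end{equation}

The equation appeared in the work of Fuchssteiner--Fokas \cite{FF}. Camassa--Holm \cite{CH} obtained it as an integrable shallow water model with peaked solitons $ce^{-|x-ct|}$. Danchin \cite{D1,D2} constructed unique local solutions in $B^s_{p,r}$ for $s>\max\{1+\frac1p,\frac32\}$ and in $B^{3/2}_{2,1}$. Li--Yin \cite{LY} showed that they depend continuously on the data when $r<\infty$.

In Sobolev spaces, the failure of uniform continuity is due to Himonas--Misio{\l}ek \cite{HM}, Himonas--Kenig \cite{HK} and Himonas--Kenig--Misio{\l}ek \cite{HKM}. Li--Yu--Zhu \cite{LYZ} established it in Besov spaces. They add a low-frequency term to a wave packet, expand the solution to first order in time, and bound the remainder by product and transport estimates at several levels of regularity. This expansion was reworked in \cite{LWYZ,LYZ2} to reach lower regularity, and \cite{LYZ2} also proves nowhere-uniform continuity. In $H^s$, the latter property had been obtained by Inci \cite{I}, using the transport of $u-u_{xx}$ and the smooth dependence of the Lagrangian flow on the data. Our purpose is to prove the theorem of \cite{LYZ} with no expansion of the solution and no comparison of two different flows.

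As usual, \eqref{0} is understood in the nonlocal form
\begin{equation}\label{CH}
\pa_tu+u\pa_xu=\Po(u),\qquad u(0)=u_0,
\end{equation}
where
\begin{equation}\label{CH1}
\Po(u)=-\pa_x(1-\pa_x^2)^{-1}Q,\qquad Q=u^2+\tfrac12u_x^2.
\end{equation}
We write $\So_t(u_0)$ for the solution and $B_R=\{\psi\in B^s_{p,r}:\|\psi\|_{B^s_{p,r}}\le R\}$.

\begin{theorem}\label{th}
Let
\begin{equation}\label{con}
s>\max\Big\{1+\frac1p,\frac32\Big\},\qquad (p,r)\in[1,\infty]\times[1,\infty).
\end{equation}
Let $R>0$, and let $T$ be the existence time for $B_R$ given by Lemma \ref{lwp}. There are $c>0$ and sequences $f_n,g_n$ with
$$
f_n,\ f_n+g_n\in B_R\quad\text{and}\quad\lim_{n\to\infty}\|g_n\|_{B^s_{p,r}}=0
$$
such that
\begin{equation}\label{main}
\liminf_{n\to\infty}\|\So_t(f_n+g_n)-\So_t(f_n)\|_{B^s_{p,r}}\ge c\qquad\text{for every }t\in(0,T].
\end{equation}
In particular, the left-hand side is at least $(c/T)\,t$ for all $t\in[0,T]$, and the solution map of \eqref{CH}--\eqref{CH1} is not uniformly continuous from $B_R$ into $\mathcal C([0,T];B^s_{p,r})$.
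\end{theorem}

\begin{remark}
The last sentence is Theorem 1.1 of \cite{LYZ}. The only result on the CH equation that we quote is Danchin's theorem, which defines $\So_t$, and we use it at the single index $s$. Beyond it, the proof needs no product, commutator or transport estimate in Besov spaces, and no smallness of $t$. It also carries over to the critical spaces and to the Degasperis--Procesi equation, see Remarks \ref{crit} and \ref{dp}.
\end{remark}

\begin{remark}
Several of the ideas have earlier sources. Moving a sharp profile at two slightly different speeds is the mechanism of Kato's example for the Burgers equation \cite{K}, of Danchin's example with two peakons \cite{D2}, and of \cite{I,BL}. The scaling \eqref{scale} is well known, and Inci uses it to normalize the time. The computation of $u-u_x$ along characteristics comes from the study of wave breaking, see Constantin \cite{C} and especially Brandolese \cite{B}. Property \eqref{p1} is a form of the exponential tails found in \cite{HMPZ}. Our contribution is to combine these facts so that the Besov lower bound follows from the value of a function at one point.
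\end{remark}

\noindent\textbf{Organization of the paper.}
Section 2 recalls the Besov spaces. Section 3 contains the existence theorem and two lemmas that do not involve the equation. Theorem \ref{th} is proved in Section 4, along the following lines.
\begin{itemize}
\item We take $g_n=-f_n/n$. If $u(t)=\So_t(f_n)$, the second solution is then exactly $\lambda u(\lambda t)$, with $\lambda=1-1/n$.
\item We choose $f_n$ so that $w=u-u_x$ vanishes to the left of a point $q(t)$ and has a bump of width about $2^{-n}$ just to its right. The point $q(t)$ moves to the right at a speed bounded below.
\item Between the times $\lambda t$ and $t$, this point travels a distance $\gtrsim t/n\gg2^{-n}$. The bump of $w(\lambda t)$ therefore lies where $w(t)=0$, and cannot cancel in the difference.
\end{itemize}

\section{Littlewood-Paley analysis}

We write $A\les B$ if $A\le CB$ with $C$ depending only on the indices and on fixed cut-off functions. The space of bounded continuous functions on $\R$ is denoted by $\mathcal C_b$, and $\mathcal C^1_b=\{v:v,v'\in\mathcal C_b\}$. The operators $1\pm\pa_x$ are invertible on $\mathcal S'(\R)$, and for $v\in\mathcal C_b$,
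\begin{equation}\label{inv}
Kv(x):=(1+\pa_x)^{-1}v(x)=\int_{-\infty}^xe^{y-x}v(y)\,\dd y,\qquad
(1-\pa_x)^{-1}v(x)=\int_x^\infty e^{x-y}v(y)\,\dd y.
\end{equation}
Let $(\Delta_j)_{j\ge-1}$ be the nonhomogeneous dyadic blocks of \cite[Chapter 2]{BCD}, so that $v=\sum_{j\ge-1}\Delta_jv$.

\begin{definition}
For $s\in\R$ and $p,r\in[1,\infty]$, the space $B^s_{p,r}$ is the set of $v\in\mathcal S'(\R)$ for which
$$
\|v\|_{B^s_{p,r}}=\big\|\big(2^{js}\|\Delta_jv\|_{L^p}\big)_{j\ge-1}\big\|_{\ell^r}<\infty.
$$
\end{definition}

We need only Bernstein's inequalities and the lifting property.

\begin{lemma}[{\cite[Chapter 2]{BCD}}]\label{bern}
Let $s\in\R$, $p,r\in[1,\infty]$, and let $k\ge0$ be an integer. Then
\begin{align}
\|\Delta_jv\|_{L^p}&\les2^{-jk}\|\pa_x^kv\|_{L^p}&&\text{if }j\ge0\text{ or }k=0,\label{b1}\\
\|\pa_x^k\Delta_jv\|_{L^\infty}&\les2^{j(k+\frac1p)}\|\Delta_jv\|_{L^p}&&\text{if }j\ge-1.\label{b2}
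\end{align}
Moreover, $1-\pa_x$ is an isomorphism from $B^s_{p,r}$ onto $B^{s-1}_{p,r}$.
\end{lemma}

From now on we assume \eqref{con} and set
$$
\alpha=s-1-\frac1p>0.
$$
Summing \eqref{b2} over $j$ gives $B^{s-1}_{p,r}\hookrightarrow\mathcal C_b$ and $B^s_{p,r}\hookrightarrow\mathcal C^1_b$.

\section{Preliminaries}

\subsection{Local well-posedness and scaling}

\begin{lemma}[Danchin \cite{D1,D2}]\label{lwp}
For each $R>0$ there is $T=T(R,s,p,r)>0$ such that, for every $u_0\in B_R$, problem \eqref{CH}--\eqref{CH1} has exactly one solution $\So_t(u_0)$ in $\mathcal C([0,T];B^s_{p,r})$. These solutions form a bounded subset of $\mathcal C([0,T];B^s_{p,r})$.
\end{lemma}

Since $B^s_{p,r}\hookrightarrow\mathcal C_b^1$, there is a constant $M$ such that every solution with datum in $B_R$ satisfies
\begin{equation}\label{M}
u\in\mathcal C([0,T];\mathcal C^1_b),\qquad |u|+|u_x|\le M\quad\text{on }[0,T]\times\R.
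\end{equation}
Both $u\pa_xu$ and $\Po(u)$ are quadratic in $u$, so $\lambda u(\lambda t,x)$ is a solution whenever $u$ is. By uniqueness,
\begin{equation}\label{scale}
\So_t(\lambda u_0)=\lambda\So_{\lambda t}(u_0)\qquad\text{for }u_0\in B_R,\quad 0<\lambda\le1,\quad 0\le t\le T.
\end{equation}

\subsection{Technical lemmas}

Fix an integer $k>s-1$ and a function $\phi\in\mathcal C_0^\infty(\R)$ with
$$
\phi\ge0,\qquad\operatorname{supp}\phi\subset[0,2],\qquad\phi(1)=1.
$$
The first lemma says that a bump of width $2^{-n}$ and height $2^{-n\alpha}$ is bounded in $B^{s-1}_{p,r}$.

\begin{lemma}\label{bump}
Let $\phi_n(x)=2^{-n\alpha}\phi(2^nx)$. Then $\|\phi_n\|_{B^{s-1}_{p,r}}\les1$ for all $n\ge0$.
\end{lemma}
{\bf Proof}\quad We have $\|\pa_x^l\phi_n\|_{L^p}=2^{n(l-s+1)}\|\pa_x^l\phi\|_{L^p}$ for $l=0$ and $l=k$. Hence \eqref{b1} gives
$$
2^{j(s-1)}\|\Delta_j\phi_n\|_{L^p}\les
\begin{cases}
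2^{(j-n)(s-1)},&j\le n,\\
2^{(j-n)(s-1-k)},&j>n.
\end{cases}
$$
As $0<s-1<k$, the sum over $j$ is bounded independently of $n$.\eop

The second lemma is a standard consequence of H\"older--Zygmund regularity. It will provide the lower bound.

\begin{lemma}\label{point}
If $v\in B^{s-1}_{p,r}$ vanishes on $(-\infty,x_0]$, then
$$
|v(x_0+h)|\les h^\alpha\|v\|_{B^{s-1}_{p,r}}\qquad\text{for all }h>0.
$$
\end{lemma}
{\bf Proof}\quad Let $D_hv(x)=v(x)-v(x-h)$. Since $v$ vanishes at $x_0,x_0-h,x_0-2h,\dots$, we have $v(x_0+h)=D_h^kv(x_0+h)$. By the mean value theorem and \eqref{b2},
$$
\|D_h^kv\|_{L^\infty}\le\sum_{j\ge-1}\min\big\{2^k\|\Delta_jv\|_{L^\infty},\,h^k\|\pa_x^k\Delta_jv\|_{L^\infty}\big\}
\les\|v\|_{B^{s-1}_{p,r}}\sum_{j\ge-1}2^{-j\alpha}\min\{1,(2^jh)^k\}.
$$
Splitting the last sum at $2^jh=1$ and using $0<\alpha<k$, we see that it is $\les h^\alpha$.\eop

\section{Non-uniform continuous dependence}

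Let $u(t)=\So_t(u_0)$ with $u_0\in B_R$, and define its flow by
$$
\pa_tX(t,x)=u(t,X(t,x)),\qquad X(0,x)=x.
$$
By \eqref{M}, each $X(t,\cdot)$ is an increasing $\mathcal C^1$ diffeomorphism of $\R$, and
\begin{equation}\label{flow}
X_x(t,x)=\exp\Big(\int_0^tu_x(\tau,X(\tau,x))\,\dd\tau\Big)\in[L^{-1},L],\qquad L:=e^{MT}.
\end{equation}
We set
$$
w=u-u_x,\qquad w_0=w(0,\cdot),\qquad q(t)=X(t,0).
$$

\begin{proposition}\label{pro}
Suppose that $w_0\ge0$ on $\R$ and $w_0=0$ on $(-\infty,0]$. Then, for all $t\in[0,T]$,
\begin{align}
&w(t,x)=0\quad\text{for }x\le q(t),\label{p1}\\
&w(t,X(t,x))\ge L^{-1}w_0(x)\quad\text{for }x\in\R,\label{p2}\\
&q'(t)\ge L^{-2}\int_0^\infty e^{-Lx}w_0(x)\,\dd x.\label{p3}
\end{align}
\end{proposition}
{\bf Proof}\quad We first derive the equation for $w$. By \eqref{M} and \eqref{inv}, $\Po(u)\in\mathcal C([0,T];\mathcal C_b^1)$. Thus $u$ is $\mathcal C^1$ in $(t,x)$, and
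$$
u(t,X(t,x))=u_0(x)+\int_0^t\Po(u)(\tau,X(\tau,x))\,\dd\tau.
$$
Differentiating in $x$ and then in $t$, and using $\pa_tX_x=u_x(t,X)X_x$, we get
$$
\frac{\dd}{\dd t}u_x(t,X)=\big[\pa_x\Po(u)-u_x^2\big](t,X),\qquad\text{hence}\qquad
\frac{\dd}{\dd t}w(t,X)=\big[(1-\pa_x)\Po(u)+u_x^2\big](t,X).
$$
Now $(1-\pa_x)\Po(u)=-\pa_xKQ=KQ-Q$. Also $2Q=w^2+(1+\pa_x)(u^2)$, so that $2KQ=K(w^2)+u^2$. Therefore
\begin{equation}\label{ode}
\frac{\dd}{\dd t}w(t,X)=\frac12\big[K(w^2)-(u+u_x)w\big](t,X).
\end{equation}
By \eqref{inv}, the operator $K$ takes a weighted average of the values to the left of a point. This gives the three assertions, as follows.

Let $z(t)=\sup_{x\le0}|w(t,X(t,x))|=\sup_{y\le q(t)}|w(t,y)|$. On $(-\infty,q(t)]$ we have $0\le K(w^2)\le z^2\le Mz$. Integrating \eqref{ode} for $x\le0$ yields $z(t)\le M\int_0^tz(\tau)\,\dd\tau$. By Gronwall's inequality $z\equiv0$, which is \eqref{p1}.

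Since $K(w^2)\ge0$ and $w_0\ge0$, equation \eqref{ode} also gives
$$
w(t,X(t,x))\ge w_0(x)\exp\Big(-\frac12\int_0^t(u+u_x)(\tau,X(\tau,x))\,\dd\tau\Big)\ge L^{-1}w_0(x),
$$
which is \eqref{p2}.

Finally, $u=(1-\pa_x)^{-1}w$. Substituting $y=X(t,x)$ in \eqref{inv}, we find
$$
q'(t)=u(t,q(t))=\int_0^\infty e^{X(t,0)-X(t,x)}\,w(t,X(t,x))\,X_x(t,x)\,\dd x,
$$
and \eqref{p3} follows from \eqref{flow} and \eqref{p2}.\eop

{\bf Proof of Theorem \ref{th}}\quad For $n\ge2$, put
$$
f_n=a(1-\pa_x)^{-1}(\phi+\phi_n),\qquad g_n=-\frac1nf_n,\qquad\lambda=1-\frac1n.
$$
By Lemmas \ref{bern} and \ref{bump} (note that $\phi=\phi_0$), we can fix $a>0$ so that $f_n\in B_R$ for all $n$. Then $f_n+g_n=\lambda f_n\in B_R$ and $\|g_n\|_{B^s_{p,r}}\le R/n$.

Apply Proposition \ref{pro} to $u(t)=\So_t(f_n)$, for which $w_0=a(\phi+\phi_n)$. By \eqref{p3},
$$
q'\ge\kappa:=aL^{-2}\int_0^\infty e^{-Lx}\phi(x)\,\dd x>0\qquad\text{on }[0,T].
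$$
The constants $a$, $L$ and $\kappa$ do not depend on $n$. Fix $t\in(0,T]$. By \eqref{scale},
$$
v:=(1-\pa_x)\big(\So_t(f_n+g_n)-\So_t(f_n)\big)=\lambda w(\lambda t,\cdot)-w(t,\cdot).
$$
Let $x_0=q(\lambda t)$ and $x_1=X(\lambda t,2^{-n})$. For all $n$ so large that $L2^{-n}\le\kappa t/n$, we have by \eqref{flow}
$$
0<x_1-x_0\le L2^{-n}\le\kappa(t-\lambda t)\le q(t)-x_0.
$$
Thus $x_0<x_1\le q(t)$. By \eqref{p1}, $v$ vanishes on $(-\infty,x_0]$ and $w(t,x_1)=0$. By \eqref{p2},
$$
v(x_1)=\lambda w\big(\lambda t,X(\lambda t,2^{-n})\big)\ge\frac1{2L}w_0(2^{-n})\ge\frac a{2L}2^{-n\alpha}.
$$
Lemma \ref{bern} and Lemma \ref{point} with $h=x_1-x_0$ now give
$$
\|\So_t(f_n+g_n)-\So_t(f_n)\|_{B^s_{p,r}}\gtrsim\|v\|_{B^{s-1}_{p,r}}\gtrsim\frac{v(x_1)}{(L2^{-n})^\alpha}\ge\frac a{2L^{1+\alpha}}.
$$
This bound is independent of $n$ and $t$, so \eqref{main} holds and the theorem is proved.\eop

The next two remarks are not needed for Theorem \ref{th}.

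\begin{remark}\label{crit}
The conditions $s>\frac32$ and $r<\infty$ entered only through Lemma \ref{lwp}. The proof also works for $s=1+\frac1p$, $p<\infty$, $r=1$, where local well-posedness is due to \cite{D2,YYG}. In that case $\alpha=0$. Lemma \ref{bump} is unchanged because $s-1>0$, and Lemma \ref{point} reduces to the embedding $B^{1/p}_{p,1}\hookrightarrow\mathcal C_b$, which follows from \eqref{b2}. Taking $p=2$ recovers the result of \cite{LWYZ}.
\end{remark}

\begin{remark}\label{dp}
The Degasperis--Procesi equation is \eqref{CH}--\eqref{CH1} with $Q=\frac32u^2$. Here $2Q=2uw+(1+\pa_x)(u^2)$, and \eqref{ode} becomes
$$
\frac{\dd}{\dd t}w(t,X)=\big[K(uw)-(u+u_x)w\big](t,X).
$$
We get \eqref{p1} as before, from $z(t)\le2M\int_0^tz\,\dd\tau$. For \eqref{p2}, let $\nu(t)=\sup_x\max\{-w(t,x),0\}$. Then $u\ge-\nu$ by \eqref{inv}, so $uw\ge-M\nu$ and
$$
w(t,X(t,x))\ge L^{-1}w_0(x)-ML\int_0^t\nu(\tau)\,\dd\tau.
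$$
Gronwall's inequality gives $\nu\equiv0$, and \eqref{p2} follows. The rest of the proof is unchanged. Hence Theorem \ref{th} holds for this equation whenever the conclusion of Lemma \ref{lwp} does and either $s>1+\frac1p$, or $s=1+\frac1p$, $p<\infty$, $r=1$ (compare \cite[Theorem 1.2]{LYZ}).
\end{remark}

\end{document}
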